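\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\DeclareMathOperator{\im}{Im}

\title{Out-of-time-ordered correlators of mean-field bosons\\ via counting excitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemm and Rademacher related the out-of-time-ordered correlator (OTOC) of $N$
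mean-field bosons to a symplectic one-body dynamics. We give a short,
self-contained proof of this correspondence. It rests on one commutator identity
and the Cauchy--Schwarz inequality, and uses neither Fock space nor a Wick rule.
The formula as originally printed is false, already for free particles. With its
sign corrected, it gives the OTOC of two collective observables. The OTOC
between one particle and the whole system contains an additional variance, which
we compute. We prove both limits for Coulomb-type interactions and $H^1$
condensates, with an error of at most $Ce^{Ct}N^{-1/2}$.
\end{abstract}

\section{Introduction}

The out-of-time-ordered correlator $\langle\psi,(\ii[A(t),B])^2\psi\rangle$
measures how strongly a perturbation generated by $B$ affects a later
measurement of $A$. It goes back to Larkin and Ovchinnikov \cite{LO} and is now
a standard diagnostic of quantum chaos. Near a classical limit the commutator
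should turn into a Poisson bracket, so that the OTOC records the sensitivity of
the classical flow to its initial data.

For bosons with mean-field interaction, $N\to\infty$ is such a limit
\cite{Hepp,FKS}, and the classical flow is the Hartree equation. The
fluctuations around it are described by Bogoliubov theory
\cite{BKS,BSS,LNS,MPP}. Lemm and Rademacher \cite{LR} applied this theory to
OTOCs. In this paper we correct their main theorem and prove it by a more
elementary route.

\subsection{Hamiltonian and initial state}

We consider
\begin{equation}
H_N=\sum_{j=1}^N(-\Delta_j)+\frac1N\sum_{j<l}v(x_j-x_l),
\qquad \psi_N=\varphi_0^{\otimes N},\qquad \|\varphi_0\|=1 .
\end{equation}
The potential $v:\R^3\to\R$ is even, as Bose symmetry requires, and satisfies
\begin{equation}\label{eq:v}
v^2\le C(1-\Delta).
\end{equation}
This includes the Coulomb potential of either sign. An observable of a single
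particle does not preserve Bose symmetry, so we let $H_N$ act on all of
$L^2(\R^{3N})$. It is self-adjoint by the Kato--Rellich theorem, with form
domain $H^1(\R^{3N})$. The condensate evolves by the Hartree equation
\begin{equation}\label{eq:hartree}
\ii\partial_s\varphi_s=h_s\varphi_s,\qquad h_s=-\Delta+V_s,\qquad
V_s=v*|\varphi_s|^2 .
\end{equation}

\subsection{Observables and summary of main results}

Let $A,B$ be self-adjoint one-particle operators, and let $A^{(j)}$ denote $A$
acting on particle $j$. We set
\begin{equation}
\begin{gathered}
A_t^{(j)}=e^{\ii tH_N}\big(A^{(j)}-\langle\varphi_t,A\varphi_t\rangle\big)e^{-\ii tH_N},\\
\cA_t=\sum_{j=1}^NA_t^{(j)},\qquad
\cB=\sum_{j=1}^N\big(B^{(j)}-\langle\varphi_0,B\varphi_0\rangle\big).
\end{gathered}
\end{equation}
There are two natural OTOCs, a \emph{collective} one and a \emph{tagged} one:
\begin{equation}
C_N^{\rm col}(t)=\big\langle\psi_N,\big(\tfrac{\ii}{N}[\cA_t,\cB]\big)^2\psi_N\big\rangle,
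\qquad
C_N^{\rm tag}(t)=\big\langle\psi_N,\big(\ii[A^{(1)}_t,\cB]\big)^2\psi_N\big\rangle .
\end{equation}
Theorem 2.1 of \cite{LR} states that $C_N^{\rm tag}(t)\to\frac14\kappa_t^2$,
where $\kappa_t$ is the symplectic commutator \eqref{eq:kappa} below. That
statement cannot be proved as it stands, because it is false
(Remark~\ref{rem:counter}). The quantity analyzed in its proof is
$C_N^{\rm col}(t)$.

Our \textbf{Theorem~\ref{thm:main}} determines both limits, under weaker
hypotheses than those of \cite{LR}. There is an explicit self-adjoint
one-particle commutator $D_t$, with
$\kappa_t=2\ii\langle\varphi_0,D_t\varphi_0\rangle$, such that
\begin{equation}
\boxed{\;\lim_{N\to\infty}C_N^{\rm col}(t)=\langle\varphi_0,D_t\varphi_0\rangle^2
=\tfrac14|\kappa_t|^2,\qquad
\lim_{N\to\infty}C_N^{\rm tag}(t)=\langle\varphi_0,D_t^2\varphi_0\rangle .\;}
\end{equation}
The first identity is the formula of \cite{LR} with its sign corrected. The
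second is the true limit of the correlator in the statement of \cite{LR}.

The idea is simple. The operator $\cB$ has size $N^{1/2}$. We show that, up to
an error of size one, it equals a sum of one-particle operators at time $t$.
The commutator of this sum with an observable at time $t$ is computed exactly,
and the error is handled by counting powers of $N$.

\section{Setup and main results}

Scalar products are antilinear in the first entry, and $J$ denotes complex
conjugation. We write $p=|\varphi_0\rangle\langle\varphi_0|$, $q=1-p$ and
$q_s=1-|\varphi_s\rangle\langle\varphi_s|$.

\subsection*{Bogoliubov dynamics}

Let $K_{1,s}$ and $K_{2,s}$ have the kernels
$v(x-y)\varphi_s(x)\overline{\varphi_s(y)}$ and
$v(x-y)\varphi_s(x)\varphi_s(y)$. Put $\widetilde K_{1,s}=q_sK_{1,s}q_s$ and
$\widetilde K_{2,s}=q_sK_{2,s}Jq_sJ$. The Bogoliubov dynamics on
$L^2\oplus L^2$ is defined by $\Theta(t;t)=1$ and\footnote{We place the
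conjugations so that $\Theta(t;s)$ preserves vectors of the form $(f,Jf)$ and
maps $(\varphi_t,J\varphi_t)$ to $(\varphi_s,J\varphi_s)$. Both properties are
stated and used in \cite{LR}, although the formulas printed there for
$\widetilde K_{2,s}$ and the lower right entry of $\mathcal T_s$ place the
conjugations differently. This has no bearing on Remark~\ref{rem:counter}.}
\begin{equation}\label{eq:Theta}
\ii\partial_s\Theta(t;s)=\mathcal T_s\Theta(t;s),\qquad
\mathcal T_s=\begin{pmatrix}h_s+\widetilde K_{1,s}&-\widetilde K_{2,s}\\
J\widetilde K_{2,s}J&-J(h_s+\widetilde K_{1,s})J\end{pmatrix}.
\end{equation}
Let $S=\operatorname{diag}(1,-1)$,
$\langle\cdot,\cdot\rangle_S=\langle\cdot,S\,\cdot\rangle$ and
$\bphi_s=(\varphi_s,J\varphi_s)$. We let $A$ act on $L^2\oplus L^2$ as
$A\oplus JAJ$, which is $A\oplus A$ for real $A$, and likewise for $B$. The
symplectic commutator of \cite{LR} is
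\begin{equation}\label{eq:kappa}
\kappa_t=\big\langle\bphi_0,\big[B,\Theta(t;0)A\,\Theta(t;0)^{-1}\big]\bphi_0\big\rangle_S .
\end{equation}

\subsection*{Linearized Hartree dynamics}

Let $U_s$ be the unitary propagator of $h_s$ from time $0$ to time $s$, so that
$\varphi_s=U_s\varphi_0$. Define the real potential
$u_s[f]=2\,v*\im(\overline{\varphi_s}f)$, and let $b_s$ solve
\begin{equation}\label{eq:b}
\ii\partial_sb_s=h_sb_s+\ii\,u_s[b_s]\varphi_s,\qquad b_0=B\varphi_0 .
\end{equation}
This says that $-\ii b_s$ solves the linearization of \eqref{eq:hartree} around
$\varphi_s$. Thus $u_s[b_s]$ is the linear response of the mean field to the
perturbation $\varphi_0\mapsto e^{-\ii\theta B}\varphi_0$. We set
\begin{equation}\label{eq:D}
\widehat u_s=U_s^*\,u_s[b_s]\,U_s,\qquad B_t=B+\int_0^t\widehat u_s\,ds,\qquad
\hA=U_t^*AU_t,\qquad D_t=\ii[\hA,B_t].
\end{equation}

\subsection*{Main result}

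\begin{theorem}[Collective and tagged OTOC]\label{thm:main}
Let $v$ be even and satisfy \eqref{eq:v}, and let $\varphi_0\in H^1(\R^3)$ be
normalized. Let $A,B$ be self-adjoint on $L^2(\R^3)$ and bounded on both
$L^2(\R^3)$ and $H^1(\R^3)$. Then
$\kappa_t=2\ii\langle\varphi_0,D_t\varphi_0\rangle$, and for all $t\ge0$ and
$N\ge2$,
\begin{align}
\Big|C_N^{\rm col}(t)-\tfrac14|\kappa_t|^2\Big|&\le Ce^{Ct}N^{-1/2},\label{eq:col}\\
\Big|C_N^{\rm tag}(t)-\tfrac14|\kappa_t|^2-\|qD_t\varphi_0\|^2\Big|&\le Ce^{Ct}N^{-1/2}.\label{eq:tag}
\end{align}
The constant $C$ depends only on the constant in \eqref{eq:v}, on
$\|\varphi_0\|_{H^1}$ and on the two operator norms of $A$ and $B$.
\end{theorem}

In \cite{LR} it is assumed that $\varphi_0\in H^4$ and that $A,B$ are real,
self-adjoint and bounded on $H^2$. Such operators are bounded on $H^{-2}$ by
duality, and hence on $L^2$ and $H^1$ by interpolation. Theorem~\ref{thm:main}
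therefore covers all data considered there. The error bound in \cite{LR} is
doubly exponential in $t$.

\begin{remark}[The correction is necessary]\label{rem:counter}
The number $\kappa_t$ is purely imaginary, so $\kappa_t^2\le0$, whereas both
OTOCs are nonnegative. Changing the sign does not repair the tagged formula.
Take $v=0$, $\varphi_0(x)=\pi^{-3/4}e^{-|x|^2/2}$ and $A=B=p$. These satisfy all
hypotheses of \cite{LR}. Since $B\bphi_0=\bphi_0$ and $B$ is symmetric for
$\langle\cdot,\cdot\rangle_S$, we have $\kappa_t=0$. But for every $N$ and every
$t>0$,
\[
C_N^{\rm tag}(t)=\big\|[e^{-\ii t\Delta}p\,e^{\ii t\Delta},p]\varphi_0\big\|^2
=\theta-\theta^2>0,\qquad
\theta=|\langle\varphi_0,e^{\ii t\Delta}\varphi_0\rangle|^2=(1+t^2)^{-3/2}.
\]
The discrepancy arises at the start of \cite[Section 7]{LR}, where the two OTOCs
are identified by permutation symmetry. With $F_j=\ii[A_t^{(j)},\cB]$, symmetry
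gives only
\[
C_N^{\rm col}(t)=\tfrac1N\,C_N^{\rm tag}(t)+\tfrac{N-1}{N}\,\langle\psi_N,F_1F_2\psi_N\rangle .
\]
By Theorem~\ref{thm:main}, the two limits agree exactly when $\varphi_0$ is an
eigenvector of $D_t$.
\end{remark}

\begin{remark}[Relation to earlier work]
We know of no treatment of these limits other than \cite{LR}. The following
points locate our argument in the literature.
\begin{enumerate}[label=(\roman*)]
\item The proof in \cite{LR} passes to a truncated Fock space, expands the
generator of the fluctuations, and propagates higher Sobolev norms. Three
successive approximations then give a Wick rule, which is applied to four-point
functions. None of these steps is needed here. We do keep one idea from
\cite{LR}, where it is attributed to \cite{RaSe}: transport a linear observable
by the one-body flow and bound the remainder by the number of excitations.

\item Counting excitations with the projections $p$ and $q$ is Pickl's method
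\cite{Pickl,KP}. Mitrouskas, Petrat and Pickl \cite{MPP} used it to derive
Bogoliubov theory in first quantization. Moment bounds like
Lemma~\ref{lem:moments} are well known \cite{RoS,MPP}.

\item Heisenberg equations for sums of one-particle operators were studied by
Golse and Paul \cite{GP}. The case $X=p$ of Lemma~\ref{lem:eom} is close to the
operator form of Pickl's estimate due to Ben Porat and Golse \cite{BG}. The
splitting in that lemma is a Hoeffding decomposition \cite{Hoeffding}; see
\cite{GB} for its quantum version. For bounded $v$, upper bounds on commutators
of tagged observables are due to Erd\H{o}s and Schlein \cite{ES}.
\end{enumerate}
The simplification comes from applying a single decomposition to the number of
excitations and to $\cB$ alike, and from taking the commutator before any
expectation value.
\end{remark}

\subsection*{Structure of the paper}

Section~\ref{sec:one} treats the one-body objects. Section~\ref{sec:many}
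contains the counting estimate and the commutator identity.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Apart from standard
well-posedness theory, no result from the literature is used.

\section{Properties of the one-body dynamics}\label{sec:one}

By \eqref{eq:v} and translation invariance,
\begin{equation}\label{eq:vf}
\sup_y\|v(\cdot-y)f\|\le C\|f\|_{H^1}.
\end{equation}
Cauchy--Schwarz gives $\|v*(\overline fg)\|_\infty\le C\|f\|\,\|g\|_{H^1}$, and
the same with $f$ and $g$ exchanged. By the Leibniz rule,
\begin{equation}\label{eq:conv}
\|v*(\overline fg)\|_{W^{1,\infty}}\le C\|f\|_{H^1}\|g\|_{H^1}.
\end{equation}
So the Hartree nonlinearity is locally Lipschitz on $H^1$, and the potential
energy of a normalized $\varphi$ is at most $C\|\varphi\|_{H^1}$ in absolute
value. The usual fixed point argument and the conservation of mass and energy
give a unique solution $\varphi\in C(\R;H^1)$ of \eqref{eq:hartree}, with
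\begin{equation}\label{eq:energy}
\sup_s\|\varphi_s\|_{H^1}\le C .
\end{equation}

By \eqref{eq:conv} and \eqref{eq:energy}, the real-linear maps $f\mapsto V_sf$
and $f\mapsto\ii u_s[f]\varphi_s$ are bounded on $H^1$, uniformly and
continuously in $s$. The Dyson series around $e^{\ii s\Delta}$ therefore
constructs $U_s$ and the unique solution $b\in C([0,\infty);H^1)$ of
\eqref{eq:b}. It bounds $\|b_s\|_{H^1}$ and the norms of $U_s,U_s^*$ on $H^1$ by
$Ce^{Cs}$. Using \eqref{eq:conv} again, we conclude that for $0\le s\le t$
\begin{equation}\label{eq:bounds}
U_s,\ U_s^*,\ \widehat u_s,\ B_s,\ \hA\quad
\text{have norm at most $Ce^{Ct}$ on both $L^2$ and $H^1$.}
\end{equation}
The operators $\widehat u_s$ and $B_s$ are self-adjoint, and Duhamel's formula
for \eqref{eq:b} reads $b_s=U_sB_s\varphi_0$. In particular
$\langle\varphi_s,b_s\rangle$ is real. Since $u_s[\varphi_s]=0$, it follows that
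\begin{equation}\label{eq:g}
g_s:=q_sb_s=U_sqB_s\varphi_0\qquad\text{satisfies}\qquad u_s[g_s]=u_s[b_s].
\end{equation}

\begin{lemma}\label{lem:kappa}
We have $\kappa_t=2\ii\langle\varphi_0,D_t\varphi_0\rangle$.
\end{lemma}

\begin{proof}
By \eqref{eq:vf}, $\mathcal T_s$ is a bounded perturbation of
$\operatorname{diag}(-\Delta,\Delta)$. Moreover $S\mathcal T_s$ is symmetric.
Hence $\Theta(t;s)$ exists, is invertible and preserves
$\langle\cdot,\cdot\rangle_S$. Since
$K_{1,s}f-K_{2,s}Jf=\ii u_s[f]\varphi_s$, a pair $\mathbf f_s=(f_s,Jf_s)$ solves
$\ii\partial_s\mathbf f_s=\mathcal T_s\mathbf f_s$ if and only if
\[
\ii\partial_sf_s=h_sf_s+\ii q_s\big(u_s[q_sf_s]\varphi_s\big).
\]
This real-linear equation is solved by $\varphi_s$ and, in view of \eqref{eq:g}
and $\partial_sB_s=\widehat u_s$, by $g_s$. So it is solved by
$f_s=g_s+\langle\varphi_0,B\varphi_0\rangle\varphi_s$, for which
$f_0=B\varphi_0$. Thus $\Theta(t;0)^{-1}$ maps $\bphi_0$ to $\bphi_t$ and
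$B\bphi_0$ to $\mathbf f_t$, and
\[
\kappa_t=\langle\mathbf f_t,A\bphi_t\rangle_S-\langle A\bphi_t,\mathbf f_t\rangle_S
=4\ii\im\langle f_t,A\varphi_t\rangle .
\]
The vectors $f_t$ and $b_t$ differ by a real multiple of $\varphi_t$. Therefore
$\kappa_t=4\ii\im\langle B_t\varphi_0,\hA\varphi_0\rangle
=2\ii\langle\varphi_0,D_t\varphi_0\rangle$.
\end{proof}

\section{Many-body time evolution}\label{sec:many}

\subsection{Counting excitations}

For a one-particle operator $Z$ we abbreviate
\[
\dG(Z)=\sum_{j=1}^NZ^{(j)},\qquad Z^\circ=Z-\langle\varphi_0,Z\varphi_0\rangle,
\qquad\text{and we set}\quad\Lambda=1+\dG(q).
\]
Let $R$ be a bounded operator on $L^2(\R^{3N})$ that may depend on $N$, on $t$
and on a time $s\in[0,t]$. We write $R=\cO(N^\gamma)$ if there is an integer
$r\ge0$ such that
\begin{equation}\label{eq:order}
\|\Lambda^kR\Lambda^{-k-r}\|\le C_ke^{C_kt}N^\gamma\qquad\text{for }k=0,1,2,\dots,
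\end{equation}
with $r$ and $C_k$ independent of $N,t,s$. Inserting a power of $\Lambda$ and its
inverse between two factors shows that
$\cO(N^\gamma)\cO(N^{\gamma'})=\cO(N^{\gamma+\gamma'})$. Integration over
$s\in[0,t]$ preserves the order. Since $\Lambda\psi_N=\psi_N$, \eqref{eq:order}
implies $\|R\psi_N\|\le Ce^{Ct}N^\gamma$.

\begin{lemma}\label{lem:count}
Let $Z$ be a one-particle operator, let $W^{(jl)}$ act on the particles
$j\ne l$, and let all these operators have norm at most $L$. Then
\[
\|\Lambda^kR\Lambda^{-k-1}\|\le C_kLN^\gamma,
\]
with $C_k$ depending only on $k$, in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\gamma=0$, and $R$ is $Z^{(1)}$, $N^{-1}\dG(Z)$ or $\dG(qZq)$.
\item $\gamma=\frac12$, and $R=\dG(Z^\circ)$, or $R=\sum_{l\ge2}W^{(1l)}$ with
$p^{(l)}W^{(1l)}p^{(l)}=0$.
\item $\gamma=1$, and $R=\sum_{j\ne l}W^{(jl)}$ with
$p^{(j)}W^{(jl)}p^{(j)}=p^{(l)}W^{(jl)}p^{(l)}=0$.
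\end{enumerate}
\end{lemma}

\begin{proof}
We may take $L=1$. Let $P_n$ be the spectral projection of $\dG(q)$ for the
eigenvalue $n$. Each term of $R$ acts on at most two particles, so $P_mRP_n=0$
for $|m-n|>2$. It suffices to prove
\begin{equation}\label{eq:block}
\|P_mRP_n\|\le CN^\gamma(1+m+n).
\end{equation}
Indeed, each of the five diagonals $\sum_nP_{n+d}\Lambda^kR\Lambda^{-k-1}P_n$,
$|d|\le2$, is then an orthogonal sum of blocks of norm at most
$3^{k+1}CN^\gamma$.

Let $\chi=P_m\chi$ and $\xi=P_n\xi$ be unit vectors. Then
$\sum_j\|q^{(j)}\xi\|^2=n$ and $\sum_{j,l}\|q^{(j)}q^{(l)}\xi\|^2=n^2$, and
similarly for $\chi$. In (a), the first two operators have norm at most one, and
$|\langle\chi,\dG(qZq)\xi\rangle|\le\sum_j\|q^{(j)}\chi\|\|q^{(j)}\xi\|\le\sqrt{mn}$.
For (b), note that $pZ^\circ p=0$ and that
\begin{equation}\label{eq:split}
p^{(l)}Wp^{(l)}=0\quad\Longrightarrow\quad W=Wq^{(l)}+q^{(l)}Wp^{(l)} .
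\end{equation}
Hence
$|\langle\chi,R\xi\rangle|\le2\sum_l(\|q^{(l)}\xi\|+\|q^{(l)}\chi\|)\le2\sqrt N(\sqrt n+\sqrt m)$.
In (c), we apply \eqref{eq:split} in both variables and obtain
\[
|\langle\chi,W^{(jl)}\xi\rangle|\le\|q^{(j)}q^{(l)}\xi\|+\|q^{(j)}\chi\|\|q^{(l)}\xi\|
+\|q^{(l)}\chi\|\|q^{(j)}\xi\|+\|q^{(j)}q^{(l)}\chi\| .
\]
By Cauchy--Schwarz, the sum over $j\neq l$ is at most $N(\sqrt n+\sqrt m)^2$.
This proves \eqref{eq:block}.
\end{proof}

\subsection{Dynamics relative to the mean field}

We remove the mean-field evolution by setting
\[
\cU_s=(U_s^*)^{\otimes N}e^{-\ii sH_N},\qquad\alpha_s(R)=\cU_s^*R\,\cU_s .
\]
In this notation $A_t^{(j)}=\alpha_t\big((\hA^\circ)^{(j)}\big)$. Write
$\widehat V=U_s^*V_sU_s$ and
$\widehat v^{(jl)}=(U_s^*)^{\otimes N}v(x_j-x_l)U_s^{\otimes N}$, suppressing
the dependence on $s$. Both factors of $\cU_s$ are strongly continuous on
$H^1(\R^{3N})$, and $v(x_j-x_l)$ is bounded from $H^1$ to $L^2$. For
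$\xi\in H^1(\R^{3N})$, Duhamel's formula for the two factors therefore shows
that $\cU_s\xi$ is $C^1$ in $L^2$, with
\begin{equation}\label{eq:G}
\ii\partial_s\cU_s\xi=\Big(\frac1N\sum_{j<l}\widehat v^{(jl)}-\dG(\widehat V)\Big)\cU_s\xi .
\end{equation}
We only take commutators of $\widehat v^{(jl)}$ with operators of finite rank in
one variable. This makes the singularity of $v$ harmless. Derivatives and
integrals of operators are understood in the strong sense.

\begin{lemma}\label{lem:eom}
Let $X=\sum_\nu|f_\nu\rangle\langle f'_\nu|$ be a finite sum with
$f_\nu,f'_\nu\in H^1$, and let
$L=\sum_\nu\|U_sf_\nu\|_{H^1}\|U_sf'_\nu\|_{H^1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\partial_s\alpha_s(X^{(1)})=\alpha_s(R)$ with
$\|\Lambda^kR\Lambda^{-k-1}\|\le C_kLN^{-1/2}$.
\item If $X$ is self-adjoint and $w=U_s^*\,u_s[U_sX\varphi_0]\,U_s$, then
\begin{equation}\label{eq:eom}
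\partial_s\alpha_s\big(\dG(X)\big)=\alpha_s\big(Q-\dG(w^\circ)\big),
\end{equation}
where, for every bounded one-particle operator $Z$,
\begin{equation}\label{eq:Q}
\|\Lambda^kQ\Lambda^{-k-1}\|\le C_kL,\qquad
\|\Lambda^k[Z^{(1)},Q]\Lambda^{-k-1}\|\le C_kL\|Z\|N^{-1/2}.
\end{equation}
\end{enumerate}
The constants $C_k$ do not depend on $s$, $N$ or $X$.
\end{lemma}

\begin{proof}
Let $M^{(jl)}=\ii[\widehat v^{(jl)}-\widehat V^{(j)},X^{(j)}]$. By
\eqref{eq:vf}, the operators $\widehat v^{(jl)}X^{(j)}$ and
$\widehat v^{(jl)}(X^*)^{(j)}$ have norm at most $CL$. Also
$\|\widehat V\|\le C$. So $M^{(jl)}$ extends to a bounded operator of norm at
most $CL$, strongly continuous in $s$. From \eqref{eq:G} we obtain, first
between $H^1$ vectors and then everywhere by density,
\begin{equation}\label{eq:single}
\partial_s\alpha_s(X^{(j)})=\frac1N\,\alpha_s\Big(\sum_{l:\,l\ne j}M^{(jl)}-\ii[\widehat V,X]^{(j)}\Big).
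\end{equation}
The definition of $V_s$ says that
$p^{(l)}\widehat v^{(jl)}p^{(l)}=\widehat V^{(j)}p^{(l)}$. Hence
\begin{equation}\label{eq:cancel}
p^{(l)}M^{(jl)}p^{(l)}=0,
\end{equation}
and (i) follows from Lemma~\ref{lem:count}(a),(b).

For (ii), we average over particle $j$ instead. With $g=U_sX\varphi_0$ we have
\[
\ii\int v(x-y)\big(\overline{\varphi_s}\,g-\overline g\,\varphi_s\big)(x)\,dx=-u_s[g](y).
\]
Therefore $p^{(j)}M^{(jl)}p^{(j)}=-p^{(j)}(w-c)^{(l)}$, where the number $c$
comes from $\widehat V^{(j)}$. By \eqref{eq:cancel},
$c=\langle\varphi_0,w\varphi_0\rangle$. It follows that $\|w^\circ\|\le CL$ and
that
\[
W^{(jl)}=M^{(jl)}+(w^\circ)^{(l)}
\]
satisfies both conditions of Lemma~\ref{lem:count}(c). Summing
\eqref{eq:single} over $j$ gives \eqref{eq:eom} with
\[
Q=\frac1N\sum_{j\ne l}W^{(jl)}+\frac1N\dG(Z'),\qquad Z'=w^\circ-\ii[\widehat V,X].
\]
The first bound in \eqref{eq:Q} follows from Lemma~\ref{lem:count}(a),(c). The
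second follows from Lemma~\ref{lem:count}(a),(b), because
\[
[Z^{(1)},Q]=\frac1N\sum_{l\ge2}\big[Z^{(1)},W^{(1l)}+W^{(l1)}\big]+\frac1N[Z,Z']^{(1)}
\]
and $Z^{(1)}$ commutes with $p^{(l)}$ for $l\ge2$.
\end{proof}

\begin{lemma}\label{lem:moments}
Both $\cU_s$ and $\cU_s^*$ are $\cO(1)$. Consequently, $R=\cO(N^\gamma)$ implies
$\alpha_s(R)=\cO(N^\gamma)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:eom}(ii) to $X=p$. Then $w=0$, and $L\le C$ uniformly in
time by \eqref{eq:energy}. Since $\Lambda=N+1-\dG(p)$, the product rule gives
\[
\partial_s\alpha_s(\Lambda^k)=-\sum_{a=0}^{k-1}\alpha_s\big(\Lambda^aQ\Lambda^{k-1-a}\big).
\]
By \eqref{eq:Q}, the vector $F(s)=\alpha_s(\Lambda^k)\xi$ satisfies
$\|F'(s)\|\le C_k\|F(s)\|$. Gronwall's inequality, in both time directions,
yields
\[
e^{-C_ks}\|\Lambda^k\xi\|\le\|\Lambda^k\cU_s\xi\|\le e^{C_ks}\|\Lambda^k\xi\| .
\]
The upper bound is the claim for $\cU_s$. The lower bound, applied to
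$\cU_s^*\xi$, is the claim for $\cU_s^*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The identity for $\kappa_t$ is Lemma~\ref{lem:kappa}. Steps 1 and 2 prove the
collective formula \eqref{eq:col}. Steps 3 and 4 are needed only for the tagged
formula \eqref{eq:tag}. We use \eqref{eq:bounds} and Lemma~\ref{lem:moments}
throughout.

\subsection*{Step 1: Moving $\cB$ to time $t$}

Decompose
\[
B_s^\circ=X_s+Y_s,\qquad X_s=qB_sp+pB_sq,\qquad Y_s=qB_s^\circ q .
\]
Lemma~\ref{lem:eom}(ii) applies to
$X_s=|qB_s\varphi_0\rangle\langle\varphi_0|+|\varphi_0\rangle\langle qB_s\varphi_0|$
with $L\le Ce^{Ct}$. Call the resulting remainder $Q_s$. By \eqref{eq:g} we have
$w=\widehat u_s$, so that $w^\circ=\dot X_s+\dot Y_s$ by \eqref{eq:D}. Adding
the explicit time derivative of $X_s$ to \eqref{eq:eom}, we find
\[
\partial_s\big[\alpha_s(\dG(X_s))\big]=\alpha_s\big(Q_s-\dG(\dot Y_s)\big).
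\]
Since $\cB=\dG(X_0)+\dG(Y_0)$, integration gives
\begin{equation}\label{eq:key}
\cB=\alpha_t\big(\dG(X_t)\big)+\cE,\qquad
\cE=\dG(Y_0)+\int_0^t\alpha_s\big(\dG(\dot Y_s)-Q_s\big)\,ds .
\end{equation}
Here $\dot Y_s=q\widehat u_s^\circ q$. By Lemma~\ref{lem:count}(a) and
\eqref{eq:Q}, we have $\cE=\cO(1)$.

\subsection*{Step 2: The collective OTOC}

By Lemma~\ref{lem:count}(b), $\cA_t=\alpha_t(\dG(\hA^\circ))=\cO(N^{1/2})$.
Hence $N^{-1}[\cA_t,\cE]=\cO(N^{-1/2})$. Using \eqref{eq:key} and then
Lemma~\ref{lem:count}(b) once more, we get
\[
\frac{\ii}{N}[\cA_t,\cB]=\frac1N\,\alpha_t\big(\dG(\ii[\hA,X_t])\big)+\cO(N^{-1/2})
=\big\langle\varphi_0,\ii[\hA,X_t]\varphi_0\big\rangle+\cO(N^{-1/2}).
\]
As $Y_t$ is self-adjoint and $Y_t\varphi_0=0$, the number on the right equals
$\langle\varphi_0,D_t\varphi_0\rangle$. It is at most $Ce^{Ct}$ in absolute
value. Apply both sides to $\psi_N$ and take the squared norm. Together with
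Lemma~\ref{lem:kappa}, this proves \eqref{eq:col}.

\subsection*{Step 3: A single particle follows the mean field}

Let $Z$ be a one-particle operator with $\|Z\|+\|Z\varphi_0\|_{H^1}\le Ce^{Ct}$.
Integrating Lemma~\ref{lem:eom}(i) for
$X=Zp=|Z\varphi_0\rangle\langle\varphi_0|$ gives
\begin{equation}\label{eq:free1}
\alpha_s\big((Zp)^{(1)}\big)=(Zp)^{(1)}+\cO(N^{-1/2}).
\end{equation}
Let $\Pi$ be the orthogonal projection onto the symmetric functions. It commutes
with $\Lambda$, $\cU_s$ and $\cE$. For symmetric $\xi$ we have
$\|q^{(1)}\xi\|^2=N^{-1}\langle\xi,\dG(q)\xi\rangle$. Since $q^{(1)}$ also
commutes with $\Lambda$, this shows that $q^{(1)}\Pi=\cO(N^{-1/2})$. Writing
$Z=Zp+Zq$, we deduce from \eqref{eq:free1} that
\begin{equation}\label{eq:free2}
\alpha_s(Z^{(1)})\,\Pi=(Zp)^{(1)}\Pi+\cO(N^{-1/2}).
\end{equation}

\subsection*{Step 4: The tagged OTOC}

Put $T=(\hA p)^{(1)}$. By \eqref{eq:key},
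\[
[A_t^{(1)},\cB]=\alpha_t\big([\hA,X_t]^{(1)}\big)+\big[\alpha_t(\hA^{(1)}),\cE\big].
\]
Multiply by $\Pi$ on the right and apply \eqref{eq:free2} to both terms. Because
$\cE=\cO(1)$ commutes with $\Pi$, we obtain
\begin{equation}\label{eq:two}
[A_t^{(1)},\cB]\,\Pi=\big([\hA,X_t]p\big)^{(1)}\Pi+[T,\cE]\,\Pi+\cO(N^{-1/2}).
\end{equation}
It remains to compute $[T,\cE]$. If $Y=qYq$, then $pY=Yp=0$, and so
\begin{equation}\label{eq:TY}
[T,\dG(Y)]=[\hA p,Y]^{(1)}=\big([\hA,Y]p\big)^{(1)} .
\end{equation}
For the integrand in \eqref{eq:key} we find
\begin{align*}
\big[T,\alpha_s\big(\dG(\dot Y_s)-Q_s\big)\big]
&=\alpha_s\big([T,\dG(\dot Y_s)-Q_s]\big)+\cO(N^{-1/2})\\
&=\alpha_s\big(([\hA,\dot Y_s]p)^{(1)}\big)+\cO(N^{-1/2})\\
&=\big([\hA,\dot Y_s]p\big)^{(1)}+\cO(N^{-1/2}).
\end{align*}
The first line uses \eqref{eq:free1} for $Z=\hA$ and the fact that
$\dG(\dot Y_s)-Q_s=\cO(1)$. The second uses \eqref{eq:TY} and the second bound
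in \eqref{eq:Q}. The third uses \eqref{eq:free1} for $Z=[\hA,\dot Y_s]$.
Integrating over $s$ and adding \eqref{eq:TY} for $Y=Y_0$ yields
\[
[T,\cE]=\big([\hA,Y_t]p\big)^{(1)}+\cO(N^{-1/2}).
\]
Insert this into \eqref{eq:two}, recall that $X_t+Y_t=B_t^\circ$, and apply the
result to $\psi_N$. We arrive at
\begin{equation}
\Big\|\,\ii[A_t^{(1)},\cB]\psi_N-(D_t\varphi_0)\otimes\varphi_0^{\otimes(N-1)}\Big\|
\le Ce^{Ct}N^{-1/2}.
\end{equation}
The squared norm of the first vector is $C_N^{\rm tag}(t)$. That of the second
is
\[
\|D_t\varphi_0\|^2=\langle\varphi_0,D_t\varphi_0\rangle^2+\|qD_t\varphi_0\|^2
=\tfrac14|\kappa_t|^2+\|qD_t\varphi_0\|^2 ,
\]
which is at most $Ce^{Ct}$. This proves \eqref{eq:tag}.\qed

\section{Conclusions and future directions}

For large $N$, both OTOCs are governed by the one-particle operator $D_t$. The
collective OTOC is the square of its mean in the condensate, and the tagged OTOC
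is its second moment. We close with two comments.

\begin{itemize}
\item The error in Theorem~\ref{thm:main} tends to zero uniformly for
$t\le c\log N$, if $c>0$ is small enough. Exponential growth of $|\kappa_t|$
would therefore imply exponential growth of both OTOCs on this time scale. The
question raised in \cite{LR}, for which data such growth occurs, is not
addressed here.

\item The term $\|qD_t\varphi_0\|^2$ can be positive without any interaction, as
Remark~\ref{rem:counter} shows. It would be interesting to know whether it can
grow at a different exponential rate than $|\kappa_t|^2$.
\end{itemize}

\end{document}
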